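\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\mg}{\mathfrak{m}}
\nc{\ngo}{\mathfrak{n}} \nc{\lgo}{\mathfrak{l}} \nc{\sg}{\mathfrak{s}} \nc{\zg}{\mathfrak{z}}
\nc{\tg}{\mathfrak{t}} \nc{\rg}{\mathfrak{r}} \nc{\ag}{\mathfrak{a}} \nc{\vg}{\mathfrak{v}}
\nc{\glg}{\mathfrak{gl}} \nc{\sug}{\mathfrak{su}}
\nc{\mca}{\mathcal{M}} \nc{\sca}{\mathcal{S}} \nc{\hca}{\mathcal{H}} \nc{\aca}{\mathcal{A}}
\nc{\bca}{\mathcal{B}} \nc{\vca}{\mathcal{V}} \nc{\nca}{\mathcal{N}} \nc{\oca}{\mathcal{O}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\SO}{\mathrm{SO}} \nc{\SU}{\mathrm{SU}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14} \nc{\im}{\mathrm{i}} \nc{\eps}{\varepsilon}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\tr}{\operatorname{tr}}
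\nc{\Ker}{\operatorname{Ker}} \nc{\Hom}{\operatorname{Hom}} \nc{\sym}{\operatorname{sym}}
\nc{\ricci}{\operatorname{Rc}} \nc{\scalar}{\operatorname{Sc}} \nc{\kil}{\operatorname{Kil}}
\nc{\spann}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The generic rank of the Ricci map on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the generic rank of the map $g\mapsto\ricci(g)$ on the invariant metrics of every homogeneous space $G/K$ with $G$ compact, or more generally reductive. This characterizes the spaces in this class that carry Ricci locally invertible metrics, as asked by Lauret and Will. For semisimple $G$ the only obstruction is that all invariant metrics are local products. When the first Betti number is at least two there is a second obstruction, which occurs even if the generic metric is irreducible.
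\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Given a symmetric $2$-tensor $T$ on a manifold $M$, the prescribed Ricci curvature problem asks for a metric $g$ and a number $c>0$ with
\begin{equation}\label{PRP}
\ricci(g)=cT.
\end{equation}
DeTurck \cite{Dtr} and Hamilton \cite{Hml} showed that near the round sphere a solution exists and is locally unique up to scaling. Lauret and Will \cite{LW} asked how often this happens among the invariant metrics of a homogeneous space $M=G/K$. Let $\sca^2(M)^G$ be the space of $G$-invariant symmetric $2$-tensors and $\mca^G$ the open cone of $G$-invariant metrics. Determinants will be taken relative to a fixed invariant metric.

\begin{definition}\cite[Definition 1.2]{LW}\label{RLI}
A metric $g_0\in\mca^G$ is {\it Ricci locally invertible} if it has an open neighborhood $U_1$ in $\{\det g=\det g_0\}$, and $\ricci(g_0)$ has an open neighborhood $V$ in $\sca^2(M)^G$, such that
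\begin{enumerate}[(a)]
\item $\ricci$ maps $U_1$ diffeomorphically onto a hypersurface of $V$;
\item for each $T\in V$, exactly one pair $(g,c)\in U_1\times\RR_+$ solves \eqref{PRP}.
\end{enumerate}
The set of these metrics is denoted by $\mca^G_{inv}$.
\end{definition}

Call a reductive decomposition $\ggo=\kg\oplus\pg$ {\it pervasive} if $\ggo=\pg+[\pg,\pg]$. The main result of \cite{LW} is the following (see Example \ref{flat} for a comment on its hypotheses).

\begin{theorem}\cite[Theorem 1.5]{LW}\label{LWthm}
Suppose that $\ricci\not\equiv0$ and that $M$ has a naturally reductive metric with a pervasive complement, as it does when $G$ is compact. If there is no decomposition $\ggo=\ggo_1\oplus\ggo_2$ into nonzero ideals with $\kg=(\kg\cap\ggo_1)\oplus(\kg\cap\ggo_2)$, then $\mca^G_{inv}$ is open and dense in $\mca^G$.
\end{theorem}

They obtain the same conclusion for simple Lie groups and, by direct computation, for three decomposable spaces. They also show that $\mca^G_{inv}$ is empty for $\SU(3)/\SU(2)\times S^1$, and they pose the problem of characterizing the spaces with $\mca^G_{inv}=\emptyset$ \cite[Section 4]{LW}.

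We solve this problem, and compute the {\it generic corank}
$$
\kappa:=\min\left\{\dim\Ker d\ricci|_g:g\in\mca^G\right\},
$$
under either of the following hypotheses.
\begin{enumerate}[(H1)]
\item The Lie algebra $\ggo$ is reductive.
\item $M$ has a metric that is naturally reductive with respect to $G$ and a complement $\pg$ for which $\{X\in\pg:[X,\pg]=0\}$ is central in $\ggo$.
\end{enumerate}
Both hold if $G$ is compact. The last condition in (H2) is automatic if $\pg$ is pervasive, and also if the metric has no flat de Rham factor. The group $K$ need not be connected.

The answer involves two integers. Put $\ggo':=\kg+[\ggo,\ggo]$ and $b:=\dim\ggo/\ggo'$. For compact $G$, $b$ is the first Betti number of $M$. Choose an $\Ad(K)$-invariant decomposition
$$
\ggo'=\kg\oplus\mg,\qquad \mg=\ngo\oplus\lgo,\qquad \ngo:=\mg^K.
$$
Then $\ngo$ is a Lie algebra, which is reductive under (H1) or (H2). We write $\sg:=[\ngo,\ngo]$ and $s:=\dim\sg$, and $\overline X$ for the projection of $X\in\ngo$ to $\sg$ along the center. The bracket with $X$, taken modulo $\kg$, defines an operator $\pi(X)$ on $\lgo$.

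\begin{definition}\label{rnu}
(i) A {\it rigid splitting} is a decomposition $\mg=V_1\oplus\dots\oplus V_k$ into nonzero sums of $K$-isotypic components such that $\kg+\sum_{j\in J}V_j$ is a subalgebra for every $J\subset\{1,\dots,k\}$. Let $r$ be the largest possible $k$.

(ii) Given $X_1,\dots,X_b\in\ngo$ and a $K$-invariant inner product on $\lgo$, with adjoint $*$, let $E$ be the space of symmetric $b\times b$ matrices $\eta$ such that
\begin{equation}\label{E}
\sum_{i,j}\eta_{ij}\,\overline X_i\otimes\overline X_j=0,\qquad
\sum_{i,j}\eta_{ij}\,[\pi(X_i),\pi(X_j)^*]=0.
\end{equation}
Let $\nu$ be the smallest possible dimension of $E$.
\end{definition}

\begin{theorem}\label{main} {\rm (See Section \ref{proof-sec}).}
If {\rm (H1)} or {\rm (H2)} holds, then
$$
\kappa=r+\nu.
$$
For $g$ in an open and dense subset of $\mca^G$, $\Ker d\ricci|_g$ is the direct sum of an $r$-dimensional space of parallel tensors and a $\nu$-dimensional space of quadratic expressions in closed invariant $1$-forms. If $\ricci\not\equiv0$, then $\mca^G_{inv}$ is open and dense when $r=1$ and $\nu=0$, and is empty otherwise.
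\end{theorem}

Theorem \ref{LWthm} falls under the case $r=1$, $b=0$. We have $\nu=0$ whenever $b\le s$, and Proposition \ref{nu-prop} evaluates $\nu$ in other cases. Call $g\in\mca^G$ {\it irreducible} if $0$ and $TM$ are its only $G$-invariant parallel distributions.

\begin{theorem}\label{cases} {\rm (See Section \ref{app-sec}).}
\begin{enumerate}[{\rm (i)}]
\item Let $G$ be semisimple, or let $G$ be compact and $\pi_1(M)$ finite. Then $\mca^G_{inv}=\emptyset$ if and only if $\ggo=\ggo_1\oplus\ggo_2$ and $\kg=\kg_1\oplus\kg_2$, for nonzero ideals $\ggo_i\supset\kg_i$ such that the $K$-modules $\ggo_1/\kg_1$ and $\ggo_2/\kg_2$ have no irreducible summand in common. For connected $K$, the last condition says that one of the two modules has no trivial summand.
\item A nonabelian reductive Lie group has a Ricci locally invertible left-invariant metric if and only if $\dim\zg(\ggo)\le\dim[\ggo,\ggo]$.
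\item Assume {\rm (H1)} or {\rm (H2)}, $\ricci\not\equiv0$ and $b\le\max\{1,s\}$. Then $\mca^G_{inv}\ne\emptyset$ if and only if some $g\in\mca^G$ is irreducible.
\item The compact space $\SO(5)/\SO(3)\times\SO(5)/\SO(3)\times T^2$ has $\mca^G_{inv}=\emptyset$, although its generic invariant metric is irreducible.
\end{enumerate}
\end{theorem}

Our last theorem needs neither hypothesis. Its first part settles, for unimodular $G$, the question raised in \cite[Remark 4.5]{LW}.

\begin{theorem}\label{unimod} {\rm (See Section \ref{RLI-sec}).}
Let $G$ be unimodular.
\begin{enumerate}[{\rm (i)}]
\item A metric $g\in\mca^G$ is Ricci locally invertible if and only if $\Ker d\ricci|_g=\RR g$ and $\scalar(g)\ne0$.
\item If $\ricci\not\equiv0$ and $\mca^G_{inv}=\emptyset$, then \eqref{PRP} has no invariant solution for almost every $T$, and no invariant metric is determined up to scaling by its Ricci tensor, even locally.
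\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} starts from the discovery in \cite{LW} that $d\ricci$ is semidefinite at a naturally reductive metric. On a decomposable space the kernel at such a metric can be too large, so we perturb it. A convexity argument removes the rescalings of the factors that interact. In the directions coming from $\ggo/\ggo'$ the operator is indefinite, and we treat these by separating two scales and using a lemma on compact Lie algebras. Noncompact reductive groups are reached by complexification.

We do not obtain a structural characterization for arbitrary $G$. Example \ref{nil} shows that further obstructions appear already for nilpotent groups.

For existence results for \eqref{PRP} on homogeneous spaces we refer to \cite{BttPlm,PZ1,PZ2}, and for three-dimensional unimodular groups to \cite{Btt}. Particular metrics at which the rank of $d\ricci$ drops are studied in \cite{LW2,PZ1,PZ2}. The inverse of the metric, which is our coordinate throughout, is used in the same role by Pulemotov and Ziller \cite{PZ1}.

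\section{Preliminaries}\label{preli}

Throughout, $G$ is connected and unimodular, it acts almost effectively on $M=G/K$, $\dim M>0$ and $\mca^G\ne\emptyset$. Thus $\overline{\Ad(K)}$ is compact and $\kg$ acts faithfully on $\ggo/\kg$. Both (H1) and (H2) imply unimodularity.

\subsection{Inverse metrics}
Fix a reductive decomposition $\ggo=\kg\oplus\pg$ and a $K$-invariant inner product $\ip$ on $\pg$, with orthonormal basis $\{Y_i\}$. We identify $\pg\otimes\pg$ with $\glg(\pg)$ and put $\la A,B\ra:=\tr AB^t$. For a subspace $W\subset\pg$, the space $\sym(W)$ of symmetric operators on $W$ is regarded as a subspace of $\sym(\pg)$. Set $\ad_\pg X:=[X,\cdot]_\pg$, $c_{ijk}:=\la[Y_i,Y_j]_\pg,Y_k\ra$ and
$$
\tau(A,B,C):=\sum A_{ii'}B_{jj'}C_{kk'}\,c_{ijk}\,c_{i'j'k'},\qquad A,B,C\in\glg(\pg).
$$
We parametrize $\mca^G$ by the positive definite $q\in\sym(\pg)^K$, through $g=\la q^{-1}\cdot,\cdot\ra$. Let $\kil$ and $\ricci(q)$ denote the matrices of the Killing form and of the Ricci tensor on $\pg$. By \cite[7.38, 7.39]{Bss},
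\begin{equation}\label{sc}
\scalar(q)=-\unm\tr(\kil q)-\unc F(q),\qquad F(q):=\tau(q,q,q^{-1}),\qquad
d\scalar|_q=\la\ricci(q),\cdot\ra .
\end{equation}
So $\ricci$ is a gradient map in these coordinates, and $\Ker d\ricci|_q$ is the kernel of the quadratic form $\hca_q:=\unm\operatorname{Hess}_qF$ on $\sym(\pg)^K$. Explicitly,
\begin{equation}\label{hess}
\hca_q(A)=\tau(A,A,q^{-1})-2\tau(A,q,q^{-1}Aq^{-1})+\tau(q,q,q^{-1}Aq^{-1}Aq^{-1}).
\end{equation}
The associated bilinear form is written $\hca_q(\cdot\,;\cdot)$. Since $F$ is rational, $\dim\Ker\hca_q=\kappa$ on an open and dense set.

\subsection{The integers $r$ and $\nu$}
These do not depend on the complement $\mg$. For $r$ this is clear. A change of complement preserves the bracket of $\ngo$, and adds to $\pi(X)$ the action of an element of $\kg^K$. Such an operator is skew-symmetric for every invariant inner product and commutes with all equivariant maps, so \eqref{E} is unchanged. The system \eqref{E} depends rationally on its data. Hence $\dim E=\nu$ on a nonempty Zariski open set of data.

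\section{Ricci local invertibility}\label{RLI-sec}

Let $\mca^G_{\ricci}:=\{g:\Ker d\ricci|_g=\RR g\}$ and $\mca^G_{\scalar}:=\{g:\scalar(g)\ne0\}$. By \cite[Theorem 1.3]{LW},
\begin{equation}\label{incl}
\mca^G_{\ricci}\cap\mca^G_{\scalar}\subset\mca^G_{inv}\subset\mca^G_{\ricci},
\end{equation}
and the set on the left is the one where $g\mapsto(\det g)\ricci(g)$ has invertible derivative.

\begin{proposition}\label{equal}
$\mca^G_{inv}=\mca^G_{\ricci}\cap\mca^G_{\scalar}$.
\end{proposition}

\begin{proof}
Let $g_0\in\mca^G_{inv}$, and take $U_1$ and $V$ as in Definition \ref{RLI}. The map $\Psi(g,t):=t\ricci(g)$ is injective on $U_1\times\RR_+$. Indeed, if $t\ricci(g)=t'\ricci(g')$, then $(g,1)$ and $(g',t/t')$ both solve \eqref{PRP} for $T=\ricci(g)\in V$. In particular $\ricci(g_0)\ne0$.

Since $d\ricci|_q$ is symmetric and kills $q$, its image lies in the hyperplane $\{\tr_g=0\}$. By (a), $T_gU_1$ is mapped isomorphically onto this hyperplane for each $g\in U_1$. As $\tr_g\ricci(g)=\scalar(g)$, the Jacobian of $\Psi$ is $\scalar(g)$ times a continuous function without zeros.

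Suppose $\scalar(g_0)=0$. By \eqref{sc}, $d\scalar\ne0$ at $g_0$, so $\scalar$ takes both signs arbitrarily close to $g_0$. After scaling, it does so on the component of $U_1$ containing $g_0$. But an injective continuous map from a connected oriented manifold to a Euclidean space of the same dimension has constant local degree, so the Jacobian of $\Psi$ cannot change sign there. Thus $\scalar(g_0)\ne0$, and \eqref{incl} gives the result.
\end{proof}

The next lemma is an instance of the classical fact that the generic fibers of a gradient map are affine \cite{GN,HN}.

\begin{lemma}\label{linear}
Every $q\in\mca^G$ lies in a $\kappa$-dimensional linear subspace $L\subset\sym(\pg)^K$ such that $\ricci$ is constant on $L\cap\mca^G$.
\end{lemma}

\begin{proof}
Suppose first that $\dim\Ker\hca_q=\kappa$. Near $q$ the map $\ricci$ has constant rank, so it is a submersion onto a submanifold $\Sigma$. By symmetry of $d\ricci$, the tangent space of the local fiber through $q$ is $L:=(T_{\ricci(q)}\Sigma)^\perp$ at each of its points. Hence this fiber contains a neighborhood of $q$ in $q+L$. Moreover $q\in L$, because $\ricci$ is scale invariant. By analyticity, $\ricci$ is constant on the convex set $L\cap\mca^G$. A general $q$ is a limit of such points, and any limit of their subspaces in the Grassmannian has the required property.
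\end{proof}

\begin{corollary}\label{dich}
Suppose $\ricci\not\equiv0$. If $\kappa=1$, then $\mca^G_{inv}$ is open and dense. If $\kappa\ge2$, then $\mca^G_{inv}=\emptyset$, the set $\RR_+\ricci(\mca^G)$ has measure zero, and through every invariant metric passes a curve of pairwise non-proportional invariant metrics with the same Ricci tensor.
\end{corollary}

\begin{proof}
By \eqref{sc}, the rational function $\scalar$ is not identically zero, so the first claim follows from Proposition \ref{equal}. If $\kappa\ge2$, then $(g,t)\mapsto t\ricci(g)$ is nowhere a submersion. Now apply \eqref{incl}, Sard's theorem and Lemma \ref{linear}.
\end{proof}

This proves Theorem \ref{unimod}.

\section{Naturally reductive and reductive spaces}\label{struct-sec}

\subsection{Naturally reductive case}\label{nr-sec}
Assume (H2), and let $\ip$ be the naturally reductive metric. Thus $c_{ijk}$ is totally skew-symmetric. Put $\overline\kg:=[\pg,\pg]_\kg$ and $\overline\ggo:=\overline\kg\oplus\pg$. By a theorem of Kostant (\cite[Theorem 4]{Kst1}, \cite[p.~4]{DtrZll}), the ideal $\overline\ggo$ carries a nondegenerate invariant symmetric form $Q$ with $Q(\overline\kg,\pg)=0$ and $Q|_{\pg\times\pg}=\ip$.

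Consider the space of skew-symmetric operators $\aca:=\ad\overline\kg|_\pg+\ad_\pg\pg$. For $X,Y\in\pg$, invariance of $Q$ shows that
\begin{equation}\label{orth}
[X,Y]=0\quad\Longleftrightarrow\quad \la\aca X,Y\ra=0.
\end{equation}
Hence $\zg:=\{X\in\pg:[X,\pg]=0\}$ is the common kernel of $\aca$. By (H2), $K$ acts trivially on $\zg$. Decompose
$$
\mg:=\zg^\perp=\mg_1\oplus\dots\oplus\mg_m
$$
orthogonally into $\aca$-irreducible subspaces. Let $I_i$ be the projection onto $\mg_i$ and $\Lambda:=\spann\{I_1,\dots,I_m\}$.

\begin{lemma}\label{struct}
\begin{enumerate}[{\rm (i)}]
\item Each $\mg_i$ is $K$-invariant, $[\mg_i,\mg_j]=0$ for $i\ne j$, and $\ggo'=\kg\oplus\mg$. In particular $\dim\zg=b$.
\item The elements of $\sym(\mg)^K$ that commute with $\ad_\pg\pg$ are those of $\Lambda$.
\item We have $\ad_\pg X\ne0$ if $X\ne0$ lies in $\ngo$, or in the image of a $K$-equivariant map $\mg_j\to\mg_i$ with $i\ne j$.
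\item $\ngo$ is a subalgebra on which $\ip$ is invariant, it is the direct sum of its ideals $\mg_i^K$, and $[\ngo,\lgo]\subset\lgo$.
\item Call $i\ne j$ adjacent if $\Hom_K(\mg_i,\mg_j)\ne0$. The resulting graph has $r$ connected components.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{orth}, $[\mg_i,\mg_j]=0$ for $i\ne j$. So the spaces $\ggo_i:=\mg_i+[\mg_i,\mg_i]=\kg_i\oplus\mg_i$, where $\kg_i:=[\mg_i,\mg_i]_\kg$, are commuting ideals of $\overline\ggo$, and $\overline\kg=\sum\kg_i$. The operators in $\aca$ coming from $\ggo_i$ vanish on $\mg_j$ for $j\ne i$, and do not all vanish on $\mg_i$. Thus the $\mg_i$ are pairwise inequivalent under $\aca$, which gives (ii).

The group $\Ad(K)$ normalizes $\aca$, so it permutes the $\mg_i$, and $\ad\kg$ preserves each of them. Then $\ggo_i$ is an ideal of $\ggo$. As $G$ is connected, $\mg_i=\ggo_i\cap\pg$ is $K$-invariant. Since $\aca\mg=\mg$ and $\zg$ is central, $\ggo'=\kg\oplus\mg$. This proves (i).

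In both cases of (iii), $[\overline\kg,X]=0$; in the second case this is because $\kg_i$ acts trivially on $\mg_j$. If also $\ad_\pg X=0$, then $X\in\zg\cap\mg=0$.

For $X\in\ngo$ we have $Q([X,\pg],\overline\kg)=0$. So $\ad X$ is a $K$-equivariant skew-symmetric operator on $\pg$, and (iv) follows.

Finally, the sums of the $\mg_i$ over the components of the graph form a rigid splitting. Conversely, let $V$ be a summand of a rigid splitting. Then $V$ and its orthogonal complement in $\mg$ are closed under $[\cdot,\cdot]_\pg$, so $V$ is $\aca$-invariant by skew-symmetry of $c_{ijk}$. Hence $V$ is a sum of some of the $\mg_i$. Being a sum of isotypic components, it is a sum over components of the graph.
\end{proof}

Let $\mg^1,\dots,\mg^r$ be the sums over the components, and let $\Lambda_0\subset\Lambda$ be the span of the projections onto them. Any two indices with $\mg_i^K\ne0$ are adjacent, so $\ngo$ lies in a single $\mg^j$. If $\ngo\ne0$, put $\pg^j:=\mg^j\oplus\zg$ for this $j$. In all other cases put $\pg^j:=\mg^j$.

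The spaces $\pg^j$, together with $\zg$ if $\ngo=0$, are orthogonal for every invariant metric. They commute with each other and are closed under $[\cdot,\cdot]_\pg$. By the Koszul formula, they define parallel distributions for every $g\in\mca^G$. Rescaling $g$ on them does not change the Levi-Civita connection, so
\begin{equation}\label{par}
g|_{\pg^1},\dots,g|_{\pg^r}\ \mbox{ are parallel and belong to }\Ker d\ricci|_g .
\end{equation}

\subsection{Reductive case}\label{dual-sec}
Assume (H1). The group $\Ad(K)$ lies in a maximal compact subgroup of $\Ad(G)$, which corresponds to a Cartan involution $\theta$ of $[\ggo,\ggo]$. Extend $\theta$ by the identity on the center. Then $\theta$ commutes with $\Ad(K)$ and $\kg\subset\ggo^\theta$. Moreover, $\Ad(K)$ acts by inner automorphisms on the compact Lie algebra $\ggo^u:=\ggo^\theta\oplus\im\ggo^{-\theta}$.

Choose an inner product on $\ggo^u$ that is $\ad\ggo^u$-invariant and $\theta$-invariant. Let $\pg^u:=\kg^\perp$ and $\pg:=\pg^u_\CC\cap\ggo$. The orthogonal complement of $\pg^u+[\pg^u,\pg^u]$ is an ideal contained in $\kg$, so it is zero. Thus $\pg^u$ is a pervasive naturally reductive complement.

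Sections \ref{nr-sec} and \ref{rank-sec} use only $\ggo$, $\kg$ and the group $\Ad(K)$ of inner automorphisms, with $\ricci$ defined by \eqref{sc}. They therefore apply to the {\it dual triple} $(\ggo^u,\kg,\Ad(K))$, whether or not it comes from a closed subgroup.

\begin{lemma}\label{dual}
The numbers $b,s,r,\nu,\kappa$ are the same for $G/K$ and for its dual triple, and so is the generic rank of $d\ricci$ on $S^2(\ggo/\ggo')^*$. Moreover, \eqref{par} holds for $G/K$, and $\ricci\not\equiv0$ if $\mg\ne0$. Finally,
$$
\ggo=\ggo^1\oplus\dots\oplus\ggo^r\oplus\zg,\qquad \kg=\bigoplus_j\kg\cap\ggo^j,
$$
where the $\ggo^j:=\mg^j+[\mg^j,\mg^j]$ are ideals.
\end{lemma}

\begin{proof}
The two triples have the same complexification, which settles $b$ and $s$. The function $F$ of $q\in S^2\pg$ does not involve $\ip$. So the two scalar curvatures are restrictions of one rational function on $(S^2\pg_\CC)^K$ to two Zariski dense subsets. Hence all generic ranks agree. The same argument applies to the system \eqref{E}, and so to $\nu$. If $\mg\ne0$, the normal metric of the dual triple has positive scalar curvature, and so $\scalar\not\equiv0$ on $G/K$ too.

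Since $\theta$ is $K$-equivariant, it preserves all isotypic components. Rigid splittings of the two triples therefore correspond to each other and have the same complexifications. This gives the equality of $r$, and transfers the spaces $\mg^j$ and $\pg^j$ with their bracket relations. In $\ggo^u$ the ideals $\ggo^j$ and $\zg$ are mutually orthogonal and, by pervasiveness, they span. The last claim follows.
\end{proof}

\section{The generic rank}\label{rank-sec}

We assume (H2) and keep the notation of Section \ref{nr-sec}. Put $\vca:=\sym(\mg)^K$. The form $\tau$ is now symmetric in its three arguments and involves only their $\mg$-blocks. Define a commutative product by $\la A*B,C\ra=\tau(A,B,C)$. Then
\begin{equation}\label{star}
A*B=-\sum A_{ij}\,\ad_\pg Y_i\;B\;\ad_\pg Y_j,\qquad
(X\otimes Y)*(X'\otimes Y')=[X,X']_\pg\otimes[Y,Y']_\pg .
\end{equation}
The product acts block by block with respect to $\mg=\bigoplus\mg_i$. The operator $\Omega:=I*I$ satisfies $\la\Omega X,X\ra=|\ad_\pg X|^2$.

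\subsection{First variation of Ricci}
Every $q\in\mca^G$ and every tangent vector $\dot q$ can be written uniquely, with respect to $\pg=\mg\oplus\zg$, as
$$
q=U\begin{bmatrix}v&0\\0&y\end{bmatrix}U^t,\qquad
\dot q=U\begin{bmatrix}D&Z\\Z^t&\eta\end{bmatrix}U^t,\qquad
U=\begin{bmatrix}I&\phi\\0&I\end{bmatrix}.
$$
Here $v,D\in\vca$, $y,\eta\in\sym(\zg)$ and $\phi,Z\in\Hom(\zg,\ngo)$, with $v,y>0$. Put
$$
w:=v^{-1},\qquad u:=v+\phi y\phi^t,\qquad P:=\phi\eta\phi^t,\qquad A:=D+Z\phi^t+\phi Z^t+P.
$$
The $\mg$-block of $q+t\dot q$ is $u+tA$, and that of its inverse is $\left(v+tD-t^2Z(y+t\eta)^{-1}Z^t\right)^{-1}$. Therefore
\begin{equation}\label{H}
\hca_q(\dot q)=\tau(A,A,w)-2\tau(A,u,wDw)+\tau\left(u,u,\,wDwDw+wZy^{-1}Z^tw\right).
\end{equation}
We abbreviate $\dot q=(0,0,\eta)$ to $\eta$. These directions are the variations of $g$ that vanish on $\mg$. They form the space $S^2(\ggo/\ggo')^*$ of quadratic expressions in closed invariant $1$-forms. Polarizing \eqref{H} gives
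\begin{equation}\label{Heta}
\hca_q\big(\eta\,;(D,Z,\eta')\big)=\la P*w-w(P*u)w,D\ra+\la P*w,\,Z\phi^t+\phi Z^t+\phi\eta'\phi^t\ra .
\end{equation}
The operator $P*w$ preserves $\ngo$, so $\eta\in\Ker\hca_q$ if and only if
\begin{equation}\label{ker}
(P*w)\phi=0\qquad\mbox{and}\qquad P*w=w(P*u)w .
\end{equation}

Let $X_1,\dots,X_b$ be the images under $\phi$ of an orthonormal basis of $\zg$. Let $E(w,\phi)$ be the space \eqref{E} for these vectors and the inner product $\la w\cdot,\cdot\ra$ on $\lgo$. We write $\overline\phi$ for the $\sg$-component of $\phi$, and $\overline P:=\overline\phi\eta\overline\phi^t$.

\begin{lemma}\label{lower}
At every $q\in\mca^G$, $E(w,\phi)=\{\eta\in\Ker\hca_q:\overline P=0\}$. Consequently $\kappa\ge r+\nu$.
\end{lemma}

\begin{proof}
The first equation in \eqref{E} says that $\overline P=0$. If it holds, then $P*C$ vanishes on $\ngo$ for all $C\in\vca$, by \eqref{star}. So \eqref{ker} reduces to $v(P*w)=(P*v)w$ on $\lgo$. Since $\pi(X)^*=-v\pi(X)w$, this reads
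$$
\sum\eta_{ij}\pi(X_i)^*\pi(X_j)=\sum\eta_{ij}\pi(X_i)\pi(X_j)^*,
$$
which is the second equation in \eqref{E}.

The $r$ kernel directions in \eqref{par} span a space whose $D$-components are the operators $\lambda v$, $\lambda\in\Lambda_0$. They are thus independent of $E(w,\phi)$.
\end{proof}

\subsection{Perturbing the naturally reductive metric}
Let $\hca^0_v$ be half the Hessian at $v$ of $F_0(v):=\tau(v,v,v^{-1})$ on $\vca$. For $P\in\vca$, put $\sigma_P(v):=\tau(P,v,v^{-1})$, so that
$$
d\sigma_P|_v(D)=\la P*w-w(P*v)w,D\ra .
$$

\begin{lemma}\label{est}
Let $B\in\vca$ have $B_{ij}:=I_iBI_j\ne0$ for all adjacent $i,j$, and put $v:=(I+\eps B)^{-1}$. There is a constant $C$ such that, for all small $\eps>0$, $\hca^0_v$ is positive definite on $\Lambda_0^\perp\subset\vca$ and
$$
\big|d\sigma_P|_v(D)\big|\le C\eps\,|P|\,\hca^0_v(D)^{1/2},\qquad\forall P\in\vca,\ D\in\Lambda_0^\perp .
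$$
\end{lemma}

\begin{proof}
Let $x=\sum x_iI_i$ with $x_i>0$. Computing block by block, we find
\begin{equation}\label{flatx}
F_0(x)=\la\Omega,x\ra,\qquad dF_0|_x=\la\Omega,\cdot\ra,\qquad \sigma_P(x)=\sigma_P(I),\qquad d\sigma_P|_x=0 .
\end{equation}
In the same way, \eqref{hess} gives $\hca^0_x(Y)=\sum_j\psi_j(Y)/x_j$, where
$$
\psi_j(Y):=\tau(I,I,Y_{jj}^2)-\tau(Y_{jj},Y_{jj},I)+\sum_{i\ne j}\tr\left(Y_{ij}^t\,\Omega\,Y_{ij}\right).
$$
Diagonalizing $Y_{jj}$ shows that the first two terms add up to $\unm\sum_k|[\ad_\pg Y_k,Y_{jj}]|^2$, where the $Y_k$ are the basis vectors of $\pg$; this is the formula of \cite[Section 7]{LW}. By Lemma \ref{struct} (ii) and (iii), $\psi_j\ge0$. Moreover, for $Y\in\Lambda^\perp$, $\psi_j(Y)=0$ only if $YI_j=0$.

Let $(x,Y)$ vary in $\Lambda\times\Lambda^\perp$ with $x>0$. By \eqref{flatx}, the functions
$$
\Phi_\eps(x,Y):=\eps^{-2}\big(F_0(x+\eps Y)-\la\Omega,x+\eps Y\ra\big),\qquad
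\eps^{-2}\big(\sigma_P(x+\eps Y)-\sigma_P(I)\big)
$$
extend analytically to $\eps=0$, and $\Phi_0(x,Y)=\sum\psi_j(Y)/x_j$. Write $v=x_\eps+\eps Y_\eps$. As $\eps\to0$, $(x_\eps,Y_\eps)\to(I,Y_0)$, where $Y_0$ is the $\Lambda^\perp$-component of $-B$. Half the Hessian of $\Phi_0$ at $(I,Y_0)$, in a direction $(\lambda,Y')$ with $\lambda=\sum\lambda_jI_j$, is
$$
\sum_j\psi_j(Y'-\lambda_jY_0).
$$
If this vanishes, then $Y'_{ij}=\lambda_j(Y_0)_{ij}$ for all $i,j$. As $Y'$ and $Y_0$ are symmetric, $(\lambda_i-\lambda_j)B_{ij}=0$, so $\lambda\in\Lambda_0$. The form is therefore positive definite on the pairs $(\lambda,Y')$ with $\lambda\perp\Lambda_0$.

Now write $D\in\Lambda_0^\perp$ as $D=\lambda+\eps Y'$. By continuity, there are $\gamma,C'>0$ such that, for small $\eps$,
$$
\hca^0_v(D)\ge\gamma\eps^2\left(|\lambda|^2+|Y'|^2\right),\qquad
\big|d\sigma_P|_v(D)\big|\le C'\eps^2|P|\left(|\lambda|+|Y'|\right).
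$$
The lemma follows.
\end{proof}

\subsection{A lemma on compact Lie algebras}
Let $\sg_1,\sg_2,\dots$ be the simple ideals of $\ngo$. In this subsection all operators act on $\ngo$, and the subscripts $a,a'$ refer to blocks with respect to these ideals. On $\ngo$, the product $*$ takes values in $\sg\otimes\sg$ and satisfies $(P*C)_{aa'}=P_{aa'}*C_{aa'}$.

\begin{lemma}\label{lie}
For each $1\le k\le s$ there is a $k$-dimensional subspace $W=\bigoplus W_a$, with $W_a\subset\sg_a$, that has the following property. Let
$$
\bca:=\{B\in\sym(\ngo):B_{aa}=0\mbox{ whenever }\dim W_a\ge2\}.
$$
For $(B,R)$ in a nonempty Zariski open subset of $\bca\times\sym(W)$, and $w:=I+B$, $v:=w^{-1}$, the only $P\in\sym(W)$ with
\begin{equation}\label{sys}
(P*w)W=0,\qquad v(P*w)v=P*(v+R)
\end{equation}
is $P=0$.
\end{lemma}

\begin{proof}
Injectivity of a linear map that depends rationally on parameters is a Zariski open condition. To verify such a condition generically, it suffices to verify it for one value of the parameters, which may be complex. In particular we may assume $\ngo=\sg$.

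Each $\sg_a$ contains a principal $\sug(2)$ \cite{Kst2}. It is spanned by $\im h_a$, $H_a:=e_a-f_a$ and $J_a:=\im(e_a+f_a)$, where $(e_a,h_a,f_a)$ is a standard triple. The element $H_a$ is regular, and $\sg_a\otimes\CC$ is a sum of irreducible modules of odd dimensions $\ge3$. Let $\tg_a$ be the centralizer of $H_a$ in $\sg_a$, and let $\rg_a:=[H_a,\sg_a]$ be its orthogonal complement. Note that $J_a\in\rg_a$.

Take $W=\sg_1\oplus\dots\oplus\sg_{l-1}\oplus W_l$, where $W_l$ has the required dimension and is of one of the following types:
\begin{enumerate}[(a)]
\item $W_l=\RR H_l$;
\item $W_l=\RR H_l\oplus W'$, with $J_l\in W'\subset\rg_l$;
\item $W_l=W'\oplus\rg_l$, with $H_l\in W'\subset\tg_l$.
\end{enumerate}
For $a<l$, the space $W_a=\sg_a$ is of type (c).

\medskip\noindent{\it Step 1. For generic $(B,R)$, the system
\begin{equation}\label{Sa}
(P_{aa}*w_{aa})W_a=0,\qquad v_{aa}(P_{aa}*w_{aa})v_{aa}=P_{aa}*(v+R)_{aa}
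\end{equation}
forces $P_{aa}=0$.} We drop the index $a$.

For type (a), take $R=0$ and a small $B\in\sym(\sg_a)$ that does not commute with $\ad H$. If $P=H\otimes H$ were a solution, then $\ad H$ would be normal for $\la w\cdot,\cdot\ra$. Its eigenvalues are imaginary, so it would be skew-symmetric for this inner product and would commute with $w$, a contradiction.

For types (b) and (c), take $B=0$ and $R=tH\otimes H$. Divide the second equation by $t$ and let $t\to\infty$. It then suffices to show that
$$
(P*I)W_a=0\qquad\mbox{and}\qquad \ad H\,P\,\ad H=0
$$
force $P=0$. The second condition says that $\la P\rg,\rg\ra=0$.

In type (b) this gives $P=H\otimes X+X\otimes H$ with $X\in W_a$. Then $0=(P*I)H=(\ad H)^2X$, so $X\in\tg\cap W_a=\RR H$. Now $(P*I)J=0$ gives $X=0$.

In type (c), the conditions $\la P\rg,\rg\ra=0$ and $(P*I)\rg=0$ are invariant under $\ad\tg$. After complexifying, we may thus assume that $P$ is a weight vector. Denote the root vectors by $E_\alpha$.

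If the weight is zero, then $P\in S^2\tg_\CC$ and $(P*I)E_\alpha=-P(\alpha,\alpha)E_\alpha$. So $P(\alpha,\alpha)=0$ for all roots. The sum of the simple roots along any path in the Dynkin diagram is a root. Induction on the length of the path shows that $P$ vanishes on every pair of simple roots, so $P=0$.

Otherwise $P=T\otimes E_\alpha+E_\alpha\otimes T$ for a root $\alpha$ and some $T\in\tg_\CC$. For every root $\alpha'$,
$$
0=(P*I)E_{\alpha'}=-(\alpha+2\alpha')(T)\,[E_\alpha,E_{\alpha'}].
$$
Taking $\alpha'=-\alpha$ gives $\alpha(T)=0$. It follows that $\alpha'(T)=0$ whenever $(\alpha',\alpha)<0$, and hence whenever $(\alpha',\alpha)\ne0$. The span of these roots is stable under every root reflection, so it is all of $\tg_\CC^*$. Thus $T=0$.

\medskip\noindent{\it Step 2. For $a<a'\le l$ and generic $(B,R)$, the system
\begin{equation}\label{Sab}
P_{aa'}*w_{aa'}=0,\qquad P_{aa'}*(v+R)_{aa'}=0
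\end{equation}
forces $P_{aa'}=0$.} On $\sg_a\otimes\sg_{a'}$, multiplication by $X\otimes Y$ is the operator $\ad X\otimes\ad Y$. Take $B_{aa'}$ to be a small nonzero multiple of $h_a\otimes h_{a'}+f_a\otimes f_{a'}$.

If $W_{a'}$ is of type (a), then $P_{aa'}=X\otimes H_{a'}$. Since $[h_{a'},H_{a'}]$ and $[f_{a'},H_{a'}]$ are linearly independent, the first equation gives $[h_a,X]=[f_a,X]=0$. As $\sg_a\otimes\CC$ has no trivial summand, $X=0$.

Otherwise $e_{a'}\in W_{a'}\otimes\CC$. Take $R_{aa'}=te_a\otimes e_{a'}$ and let $t\to\infty$. It suffices to show that $e\otimes e$ and $h\otimes h+f\otimes f$ have no common kernel on the tensor product of two irreducible modules of dimensions $2n+1$ and $2n'+1$, where $n,n'\ge1$.

Use the basis $x_i\otimes x_j$, $|i|\le n$, $|j|\le n'$, where $hx_i=2ix_i$. Both operators preserve the grading by $i-j$. In each degree, the kernel of $e\otimes e$ is spanned by one vector $x_i\otimes x_j$, with $i=n$ or $j=n'$. If the second operator kills it, then $ij=0$, and also $i=-n$ or $j=-n'$. But then $(i,j)=\pm(n,-n')$, which contradicts $ij=0$.

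\medskip\noindent{\it Step 3.} Take $(B,R)$ generic for all the systems above, and let $P$ solve \eqref{sys}. The operator $P*w$ is symmetric and kills $W$, so its only possibly nonzero block is $(P*w)_{ll}$. Hence \eqref{Sa} holds for $a=l$, and $P_{ll}=0$. Then $P*w=0$, and so $P*(v+R)=0$. Now all the systems \eqref{Sa} and \eqref{Sab} hold, and $P=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof-sec}
By Lemma \ref{dual} we may assume (H2). In view of Lemma \ref{lower}, we must find one metric with $\dim\Ker\hca_q\le r+\nu$.

\medskip\noindent{\it Choice of the metric.}
Let $k:=\min\{b,s\}$, and take $W$ and $\bca$ from Lemma \ref{lie}. If $k=0$, put $W=0$ and $\bca=\sym(\ngo)$. We fix $\phi$ so that $\overline\phi(\zg)=W$ and $\dim E(w,\phi)=\nu$ for generic $w|_\lgo$. If $b\ge s$, then $W=\sg$ and a generic $\phi$ will do. If $b<s$, we take an isomorphism $\phi:\zg\to W$, for which $E=0$.

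Consider the pairs $(B,y)$ with $B\in\bca\oplus\sym(\lgo)^K$ and $y\in\sym(\zg)$ that satisfy the following conditions:
\begin{enumerate}[(1)]
\item $B_{ij}\ne0$ for all adjacent $i,j$;
\item $\dim E(I+B,\phi)=\nu$;
\item $(B|_\ngo,\overline\phi y\overline\phi^t)$ lies in the open set of Lemma \ref{lie}.
\end{enumerate}
They form a nonempty Zariski open set $\oca$. For (1), note that each $\sg_a$ lies in a single $\mg_i$, so the definition of $\bca$ does not constrain the blocks $B_{ij}$ with $i\ne j$. Fix $(B,y_0)\in\oca$ with $y_0>0$, and let $q$ be given by $\phi$ and
$$
w=I+\eps B,\qquad y=ty_0 .
$$
We first choose $\eps>0$ small, and then $t>0$ small in terms of $\eps$. By avoiding finitely many values at each stage, we can keep $(\eps B,ty_0)\in\oca$. Below, the constants $C_i$ do not depend on $\eps$ or $t$.

If $\eta\in\Ker\hca_q$, then the restriction of \eqref{ker} to $\ngo$ is the system \eqref{sys} for $\overline P$. So $\overline P=0$ by (3). Lemma \ref{lower} and (2) now give
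\begin{equation}\label{dimE}
\dim\{\eta:\eta\in\Ker\hca_q\}=\nu .
\end{equation}

\medskip\noindent{\it Three estimates.}
Let $\nca$ be the space of directions $\xi=(D,Z,0)$ with $D\in\Lambda_0^\perp$. By Lemma \ref{struct} (iii), $\Omega$ is positive definite on $\ngo$. So is $u*u$, which is bounded below by a positive multiple of $\Omega$. The part of \eqref{H} that contains $y^{-1}$ is therefore at least $\gamma|Z|^2/t$, for some $\gamma>0$. The remaining part of $\hca_q(\xi)$ equals
$$
\hca^0_v(D)+O\left(t|D|^2+|D||Z|+|Z|^2\right).
$$
By Lemma \ref{est}, if $t$ is small enough in terms of $\eps$, then
\begin{equation}\label{pos}
\hca_q(\xi)\ge\unm\hca^0_v(D)+\eps^{-2}|Z|^2,\qquad\forall\xi\in\nca .
\end{equation}
In particular $\hca_q$ is positive definite on $\nca$.

Next, \eqref{Heta} gives $\hca_q(\eta;\xi)=d\sigma_P|_v(D)+O(t|\eta||D|+|\eta||Z|)$. Using Lemma \ref{est} and \eqref{pos}, and decreasing $t$ if necessary, we obtain
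\begin{equation}\label{coup}
|\hca_q(\eta;\xi)|\le C_1\eps\,|\eta|\,\hca_q(\xi)^{1/2},\qquad\forall\eta\in\sym(\zg),\ \xi\in\nca .
\end{equation}

Finally, consider
$$
\beta(\eta,\eta'):=\hca_q(\eta;\eta')=\sum_{a,a'}\tau\left(\overline P_{aa'},\overline P'_{aa'},w_{aa'}\right).
$$
A term with $a=a'$ vanishes if $\dim W_a\le1$, and has $w_{aa}=I$ otherwise. A term with $a\ne a'$ has $w_{aa'}=\eps B_{aa'}$. Thus $\beta$ is the pullback, under the fixed surjection $\eta\mapsto\overline P$, of a form $\beta_0\oplus\eps\beta_1$ on
$$
\sym(W)=\Big(\bigoplus_a\sym(W_a)\Big)\oplus\Big(\bigoplus_{a<a'}W_a\otimes W_{a'}\Big),
$$
where $\beta_0$ and $\beta_1$ do not depend on $\eps$ or $t$. The nonzero eigenvalues of this form are, in absolute value, at least a fixed multiple of $\eps$. Hence
\begin{equation}\label{gap}
|\beta(\eta,\eta)|\le C_2\,\eps^{-1}\,\|\beta(\eta,\cdot)\|^2 .
\end{equation}

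\medskip\noindent{\it The kernel.}
Suppose $\xi+\eta\in\Ker\hca_q$, with $\xi\in\nca$. Pairing with $\xi$ and with an arbitrary $\eta'$ gives
$$
\hca_q(\xi)=-\hca_q(\eta;\xi),\qquad \beta(\eta,\eta')=-\hca_q(\eta';\xi).
$$
By \eqref{gap} and \eqref{coup},
$$
\hca_q(\xi)=\beta(\eta,\eta)\le C_2\,\eps^{-1}\|\beta(\eta,\cdot)\|^2\le C_1^2C_2\,\eps\,\hca_q(\xi).
$$
For $\eps<(C_1^2C_2)^{-1}$, this forces $\xi=0$. The subspace $\nca\oplus\sym(\zg)$ has codimension $r$, and by \eqref{dimE} it meets $\Ker\hca_q$ in dimension $\nu$. So $\dim\Ker\hca_q\le r+\nu$, and $\kappa=r+\nu$.

At every metric of corank $\kappa$, the subspaces given by \eqref{par} and Lemma \ref{lower} must fill the kernel. This is the asserted description. If $\ricci\not\equiv0$, then $\mg\ne0$ and $r\ge1$, so the last statement follows from Corollary \ref{dich}. \qed

\section{Applications and examples}\label{app-sec}

\subsection{Computing $\nu$}
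Let $\ngo_0$ be the set of central elements $T\in\ngo$ such that $\pi(T)$ is skew-symmetric for every $K$-invariant inner product on $\lgo$. Put $d:=\dim\ngo/\ngo_0$, so that $d\ge s$.

\begin{proposition}\label{nu-prop}
Assume {\rm (H1)} or {\rm (H2)}.
\begin{enumerate}[{\rm (i)}]
\item $\binom{b+1}2-\binom{d+1}2\le\nu\le\max\left\{0,\binom{b+1}2-\binom{s+1}2\right\}$. Thus $\nu=0$ if $b\le s$, $\nu>0$ if $b>d$, and the upper bound is attained if $d=s$.
\item Let $\ngo$ be abelian, with weights $\alpha_1,\dots,\alpha_N$ on $(S^2\lgo^*)^K\otimes\CC$. Then
$$
\nu=\tbinom{b+1}2-\max_{\phi\in\Hom(\RR^b,\ngo)}\dim_\CC\spann\left\{(\alpha_1\circ\phi)^2,\dots,(\alpha_N\circ\phi)^2\right\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The statements are unaffected by complexification, so we may assume (H2). The upper bound in (i) follows from the first equation in \eqref{E}, on choosing the $\overline X_i$ of maximal rank. If $T\in\ngo_0$ and $X\in\ngo$, then $[\pi(T),\pi(X)^*]=[\pi(X),\pi(T)^*]=0$. So both equations depend only on the image of $P=\sum\eta_{ij}X_i\otimes X_j$ in $S^2(\ngo/\ngo_0)$, which gives the lower bound.

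In (ii), $E(w,\phi)$ is defined by $P*w=w(P*v)w$ on $\lgo$. For $C\in\sym(\lgo)^K$, put
$$
\rho(P)C:=\sum\eta_{ij}[\pi(X_i),[\pi(X_j),C]]=2P*C-(P*I)C-C(P*I).
$$
The operator $\rho(P)$ is diagonalizable, with eigenvalues $P(\alpha_k,\alpha_k)$. If $\rho(P)=0$, then
$$
w(P*v)w=\unm\big(w(P*I)+(P*I)w\big)=P*w
$$
for every $w$. On the other hand, for $w=I+\eps C$ we have
$$
P*w-w(P*v)w=\eps\rho(P)C+O(\eps^2).
$$
If $C$ has a nonzero component in every weight space, then $\rho(P)C=0$ implies $\rho(P)=0$. By semicontinuity, $E(w,\phi)=\{\eta:\rho(P)=0\}$ for this $w$ and small $\eps\ne0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}, {\rm (i)--(iii)}]
In (i) we have $b=0$, so $\nu=0$ and $\mca^G_{inv}=\emptyset$ exactly when $r\ge2$. In that case Lemma \ref{dual} provides the decomposition. Conversely, any such decomposition gives a rigid splitting with two summands. If $K$ is connected, a common summand of $\ggo_1/\kg_1$ and $\ggo_2/\kg_2$ is killed by both $\kg_1$ and $\kg_2$, so it is trivial.

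In (ii), $\ngo=\sg=[\ggo,\ggo]$, $\lgo=0$, $r=1$ and $b=\dim\zg(\ggo)$. Therefore
$$
\kappa=1+\max\left\{0,\tbinom{b+1}2-\tbinom{s+1}2\right\}.
$$

In (iii), a reducible metric has a kernel of dimension at least two, so every metric in $\mca^G_{inv}$ is irreducible. Conversely, suppose that $g$ is irreducible. Then $r=1$ by \eqref{par}. If $\nu>0$, then Proposition \ref{nu-prop} (i) leaves only the case $b=1$, $s=0$. By part (ii) of that proposition all weights vanish, and since $\ngo$ acts semisimply, $\ngo=\ngo_0$. A nonzero vector that is $g$-orthogonal to $\mg$ lies in $\ngo\oplus\zg$, so it defines an invariant Killing field. Its dual $1$-form is closed, so the field is parallel, a contradiction. Hence $\nu=0$.
\end{proof}

\subsection{Examples}
The first example proves Theorem \ref{cases} (iv).

\begin{example}\label{stiefel}
Let $M=(\SO(5)/\SO(3))^k\times T^b$ and $G=\SO(5)^k\times T^b$, with $k\ge1$. Here $\mg_i=\RR T_i\oplus\lgo_i$, where $\lgo_i=\RR^3\otimes\RR^2$ is an isotypic component and $T_i$ rotates the factor $\RR^2$. So $r=1$ and $\ngo=\RR^k$. The nonzero weights are multiples of the $k$ coordinate functions, and each of these occurs. Squares of $k$ generic linear forms on $\RR^b$ span a space of dimension $\min\{k,\binom{b+1}2\}$. Therefore
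$$
\kappa=1+\max\left\{0,\tbinom{b+1}2-k\right\}.
$$

On the other hand, the generic metric is irreducible as soon as $b\le k$. Such a metric $g$ has three properties: $g(T_i,T_j)\ne0$ for all $i,j$; no $g|_{\lgo_i}$ is invariant under $T_i$; and the $g$-orthogonal complement of $\mg$ meets $\zg$ trivially.

Let $\pg=U\oplus U'$ be an invariant $g$-orthogonal parallel splitting. Then $\kg+U$ and $\kg+U'$ are subalgebras, and $\lgo_i$ and $\pg^K$ split accordingly. One of $U^K$ and $U'^K$, say $U^K$, contains an element with nonzero $T_i$-component. This element preserves $\lgo_i\cap U$, so $\lgo_i\cap U$ is $0$ or $\lgo_i$. Hence $\mg_i=\lgo_i+[\lgo_i,\lgo_i]_\pg$ lies in $U$ or in $U'$.

By the first property, all the $\mg_i$ lie in the same summand, which we now call $U$. Then $U'\subset\pg^K$, and the flow of each invariant field $X\in U'$ preserves $g|_U$. By the second property $X\in\zg$, and by the third $X=0$.

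Thus for $b\le k<\binom{b+1}2$ the generic metric is irreducible and $\mca^G_{inv}=\emptyset$. The first case is $k=b=2$.
\end{example}

The last two examples lie outside (H1) and (H2).

\begin{example}\label{flat}
Let $G=\SO(2)\ltimes\CC^2$, with the scalar action, and $K=\SO(2)$. All invariant metrics are flat and naturally reductive. We have $r=1$ and $b=\nu=0$, but $\kappa=4$. So the centrality condition in (H2) cannot be dropped. Here $\ggo$ is indecomposable and there is no pervasive complement. This is why, in Theorem \ref{LWthm}, we made explicit the assumptions of pervasiveness and non-flatness on which the proof in \cite{LW} relies.
\end{example}

\begin{example}\label{nil}
Let $V$ and $Z$ be planes. Consider the $8$-dimensional $2$-step nilpotent Lie algebra
$$
\ggo=V\oplus\Hom(V,Z)\oplus Z,\qquad [\varphi,x]=\varphi(x),
$$
and let $M=G$ be the corresponding simply connected group. Its center and its commutator both equal $Z$, and $\ag:=\Hom(V,Z)\oplus Z$ is an abelian ideal.

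Take any left-invariant metric as $\ip$, and put $\vg:=\ag\cap Z^\perp$. For $A\in\sym(\vg)$, \eqref{hess} gives
$$
\hca_I(A;A')=\tau(A,A',I)-\tau(A,I,A').
$$
This depends only on the blocks of $A'$ in $\sym(\ag^\perp)$ and $\sym(Z)$, which have total dimension $6$. Since $\dim\sym(\vg)=10$, and $I$ is also in the kernel, we get $\kappa\ge5$. So $\mca^G_{inv}=\emptyset$.

Yet every left-invariant metric is irreducible. Indeed, let $U$ be an invariant parallel distribution. For $X\in U$, the map induced by $\ad X$ on $\ggo/U$ is skew-symmetric and nilpotent, hence zero. So $U$ and $U^\perp$ are ideals. If both were nonzero, they would be Heisenberg algebras, and some $\zeta\in Z^*$ would make $\zeta\circ[\cdot,\cdot]$ nondegenerate on the $6$-dimensional space $\ggo/Z$. This is impossible, because $\ag/Z$ is isotropic of dimension $4$.

The mechanism is the one behind the classical forms with vanishing Hessian \cite{GN}: the function $F$ is affine in a large set of variables whose coefficients depend on few others. In \cite[Section 4]{LW}, the only known Lie groups with $\mca^G_{inv}=\emptyset$ were abelian, or $2$-step nilpotent with an abelian factor. This example and Theorem \ref{cases} (ii) give further ones.
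\end{example}

\end{document}
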